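\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}

\begin{document}
\title[Sharp Strichartz inequalities]{Sharp Strichartz inequalities on real hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the $L^4$ Strichartz inequality for the Schr\"odinger equation on the hyperbolic plane. It equals the Euclidean constant $2^{-1/2}$ but, in contrast with the flat case, it is not attained. The proof rests on an exact identity for the interaction of two waves, which shows that the effect of the curvature has a sign at all frequencies. We also prove that, in every dimension, the conformal Strichartz inequality for the shifted wave equation has the same best constant as in Euclidean space and has no extremizer. In dimension three, we obtain the best constant for the Klein--Gordon propagator of any mass.
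\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the optimal form of the Strichartz inequalities on the real hyperbolic space $\Hy^n$, $n\ge2$, of curvature $-1$. Our main example is the Cauchy problem
\begin{equation}\label{eq:S}
\begin{cases}
(i\partial_t+\Delta)u(t,z)=0,\\
u(0,z)=f(z),
\end{cases}
\end{equation}
whose solution satisfies
\begin{equation}\label{eq:Str}
\|u\|_{L^q(\R\times\Hy^n)}\le C\,\|f\|_{L^2(\Hy^n)}
\qquad\text{for }\ 2<q\le 2+\tfrac4n .
\end{equation}
The endpoint $q=2+4/n$ is the only exponent that is also allowed in $\R^n$. We ask for the best constant at this endpoint, and whether it is attained.

In Euclidean space these questions have been studied extensively. For the Schr\"odinger equation, extremizers exist by \cite{Kun03,Sha09}. In dimensions one and two they are Gaussians \cite{Fos07,HZ06}, and the best constant in the plane is $2^{-1/2}$; see also \cite{OT98,BBCH09}. For the wave equation, Foschi \cite{Fos07} found best constants in dimensions two and three, and extremizers exist in all dimensions \cite{Ram12}. The Klein--Gordon equation is treated in \cite{Qui15}. Further results are surveyed in \cite{FO17}.

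On hyperbolic spaces, \eqref{eq:Str} was proved in \cite{AP09,IS09}, following \cite{Ban07}. We refer to \cite{Tat01,MT11,APV12,AP14} for the wave and Klein--Gordon equations, and to \cite{Gav26,Bil26} for recent bilinear estimates. Negative curvature enlarges the set of admissible exponents, through the Kunze--Stein phenomenon. These works do not address the size of the constants. To our knowledge, no best constant in a Strichartz inequality on $\Hy^n$ was known.

Foschi's method uses the conservation of momentum, and then Galilean or Lorentz invariance to compute a convolution of measures. On $\Hy^n$, the product of two waves of given frequencies contains every frequency, and \eqref{eq:S} has neither scaling nor Galilean symmetry. The convolution becomes a nontrivial function of two variables. It has to be bounded, with no loss at all, by its limit at infinity.

Let $\rho=(n-1)/2$ and $D=\sqrt{-\Delta-\rho^2}$. For $f\in L^2(\Hy^n)$, let $\nu_f$ be the spectral measure of $D$ associated with $f$. It is a measure on $(0,\infty)$ of total mass $\|f\|_{L^2}^2$. Our main result is the following.

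\begin{theorem}\label{thm:S}
For all $f,g\in L^2(\Hy^2)$,
\begin{equation}\label{eq:bil}
\big\|e^{it\Delta}f\;e^{it\Delta}g\big\|_{L^2(\R\times\Hy^2)}^2
\le\frac14\iint\tanh\big(\pi\max\{\lambda_1,\lambda_2\}\big)\,d\nu_f(\lambda_1)\,d\nu_g(\lambda_2).
\end{equation}
In particular,
\begin{equation}\label{eq:sharpS}
\|e^{it\Delta}f\|_{L^4(\R\times\Hy^2)}\le 2^{-1/2}\,\|f\|_{L^2(\Hy^2)} .
\end{equation}
The constant $2^{-1/2}$ is optimal, and equality holds in \eqref{eq:sharpS} only for $f=0$.
\end{theorem}

\begin{remark}
By \eqref{eq:bil}, every normalized extremizing sequence for \eqref{eq:sharpS} escapes to infinite frequency. This happens only at the endpoint: for $2<q<2+4/n$, the best constant in \eqref{eq:Str} is attained (Proposition \ref{prop:exist}). On $\Hy^2$, therefore, \eqref{eq:Str} has an extremizer if and only if $q<4$.
\end{remark}

For the shifted wave equation $(\partial_t^2+D^2)u=0$ we can treat all dimensions. Let $q_n=2(n+1)/(n-1)$, and let $W_n^+$ and $W_n$ be the best constants in the Euclidean inequalities
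\begin{align*}
\|e^{it\sqrt{-\Delta}}f\|_{L^{q_n}(\R^{1+n})}&\le W_n^+\,\|f\|_{\dot H^{1/2}},\\
\|\psi\|_{L^{q_n}(\R^{1+n})}&\le W_n\big(\|\psi(0)\|_{\dot H^{1/2}}^2+\|\partial_t\psi(0)\|_{\dot H^{-1/2}}^2\big)^{1/2},
\end{align*}
where $\psi$ is a complex-valued solution of the wave equation.

\begin{theorem}\label{thm:W}
Let $n\ge2$, let $f,g\in L^2(\Hy^n)$ with $D^{1/2}f\in L^2(\Hy^n)$, and let $u=\cos(tD)f+D^{-1}\sin(tD)g$. Then
\begin{align}
\|e^{itD}f\|_{L^{q_n}(\R\times\Hy^n)}^2&\le (W_n^+)^2\int(1-e^{-2\pi\lambda})\,\lambda\,d\nu_f(\lambda),\label{eq:W1}\\
\|u\|_{L^{q_n}(\R\times\Hy^n)}^2&\le W_n^2\int\tanh(\pi\lambda)\,\big(\lambda\,d\nu_f(\lambda)+\lambda^{-1}d\nu_g(\lambda)\big).\label{eq:W2}
\end{align}
Both constants are optimal, even when the factors $1-e^{-2\pi\lambda}$ and $\tanh(\pi\lambda)$ are replaced by $1$. After this replacement, both inequalities are strict for nonzero data.
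\end{theorem}

\begin{remark}
By \cite{Fos07}, $W_2^+=(2\pi)^{-1/6}$, $W_3^+=(2\pi)^{-1/4}$, and $W_3=(3/(16\pi))^{1/4}$. In the other cases, the theorem identifies the hyperbolic constant with the Euclidean one without computing it.
\end{remark}

In dimension three the conformal structure is not needed. For $m\ge0$, let $D_m=\sqrt{D^2+m^2}$. The case $m=1$ is the unshifted operator $\sqrt{-\Delta}$.

\begin{theorem}\label{thm:KG}
For every $m\ge0$ and every $f$ in the domain of $D_m^{1/2}$,
\begin{equation}\label{eq:KG}
\|e^{itD_m}f\|_{L^4(\R\times\Hy^3)}\le(2\pi)^{-1/4}\,\|D_m^{1/2}f\|_{L^2(\Hy^3)} .
\end{equation}
The constant is optimal, and equality holds only for $f=0$.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:S} uses that $2+4/n$ is an even integer. We do not know whether the endpoint constant in \eqref{eq:Str} equals the Euclidean one when $n\ge3$.
\end{remark}

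\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} collects the Fourier analysis on $\Hy^n$ that we use, including the formula for the product of two spherical functions. Section \ref{sec:inter} contains the central computation, a sharp bound for the interaction of two waves. Section \ref{sec:str} derives Theorems \ref{thm:S} and \ref{thm:KG} from this bound. It then proves Theorem \ref{thm:W} by extending hyperbolic waves to Minkowski space.

We write $A\lesssim B$ when $A\le CB$ with a constant whose value plays no role.

\section{Preliminaries}\label{sec:prelim}
This section fixes normalizations and states the known results that we need. General references are \cite{Hel94,Koo84}.

\subsection{Fourier transform on real hyperbolic space}
Let $d(z,z')$ be the distance and $dz$ the Riemannian measure on $\Hy^n$. Let $d\beta$ be the uniform probability measure on $\mathbb S^{n-1}$. In polar coordinates $z=(r,\vartheta)$, the plane waves are
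\[
e_{\lambda,\beta}(z)=(\cosh r-\vartheta\cdot\beta\,\sinh r)^{-\rho-i\lambda}.
\]
The spherical function $\varphi_\lambda(r)=\int e_{\lambda,\beta}(z)\,d\beta$ is real for $\lambda\in\R$. It satisfies $|\varphi_\lambda|\le1$, $|\varphi_\lambda(r)|\lesssim(1+r)e^{-\rho r}$, and
\begin{equation}\label{eq:add}
\varphi_\lambda(d(z,z'))=\int e_{\lambda,\beta}(z)\,\overline{e_{\lambda,\beta}(z')}\,d\beta .
\end{equation}
By dominated convergence,
\begin{equation}\label{eq:flat}
\lim_{\varepsilon\to0}\varphi_{\lambda/\varepsilon}(\varepsilon r)=\int e^{i\lambda r\,\vartheta\cdot\beta}\,d\beta .
\end{equation}
The limit is $J_0(\lambda r)$ if $n=2$, and $\sin(\lambda r)/(\lambda r)$ if $n=3$.

The Plancherel measure on $(0,\infty)$ is
\[
d\mu(\lambda)=c_n\,\frac{|\Gamma(\rho+i\lambda)|^2}{|\Gamma(i\lambda)|^2}\,d\lambda,
\qquad c_n=\frac{|\mathbb S^{n-1}|}{(2\pi)^n}.
\]
Thus $d\mu=\frac1{2\pi}\lambda\tanh(\pi\lambda)\,d\lambda$ if $n=2$, and $d\mu=\frac1{2\pi^2}\lambda^2d\lambda$ if $n=3$. The transform $\widehat f(\lambda,\beta)=\int f\,\overline{e_{\lambda,\beta}}\,dz$ is unitary from $L^2(\Hy^n)$ onto $L^2(d\mu\,d\beta)$, with inverse $f=\iint\widehat f\,e_{\lambda,\beta}\,d\beta\,d\mu$. It turns $D$ into multiplication by $\lambda$, so that
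\[
d\nu_f(\lambda)=\|\widehat f(\lambda,\cdot)\|_{L^2(d\beta)}^2\,d\mu(\lambda).
\]

\subsection{Products of spherical functions}
In this subsection $n=2$ or $n=3$. For $\lambda_1,\lambda_2,\sigma>0$, set
\[
T(\lambda_1,\lambda_2,\sigma)=\int_{\Hy^n}\varphi_{\lambda_1}\varphi_{\lambda_2}\varphi_\sigma\,dz .
\]
The product $\varphi_{\lambda_1}\varphi_{\lambda_2}$ and its derivatives are $O((1+r)^2e^{-2\rho r})$. It therefore belongs to the Harish-Chandra Schwartz space, and spherical inversion gives
\begin{equation}\label{eq:prod}
\varphi_{\lambda_1}(r)\,\varphi_{\lambda_2}(r)=\int_0^\infty T(\lambda_1,\lambda_2,\sigma)\,\varphi_\sigma(r)\,d\mu(\sigma).
\end{equation}
We use the notation
\[
a=\lambda_1+\lambda_2,\qquad b=\lambda_1-\lambda_2,\qquad
w_\sigma(s)=\Big|\Gamma\Big(\frac{\rho+i(s+\sigma)}2\Big)\Gamma\Big(\frac{\rho+i(s-\sigma)}2\Big)\Big|^2 .
\]
The function $w_\sigma$ is positive and even on $\R$. The triple product formula \cite{Miz76,BEGMP10} states that
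\begin{equation}\label{eq:triple}
T(\lambda_1,\lambda_2,\sigma)=\frac{\kappa_n\,w_\sigma(a)\,w_\sigma(b)}{|\Gamma(\rho+i\lambda_1)\Gamma(\rho+i\lambda_2)\Gamma(\rho+i\sigma)|^2},
\qquad \kappa_2=\frac1{2\pi},\quad\kappa_3=\frac\pi2 .
\end{equation}
By Barnes' first lemma \cite[\S14.52]{WW27},
\[
p_\sigma(s)=\frac{\Gamma(2\rho)\,w_\sigma(s)}{4\pi\,\Gamma(\rho)^2\,|\Gamma(\rho+i\sigma)|^2}
\]
is a probability density on $\R$. Consider the positive measure
\[
d\Pi_\sigma=T(\lambda_1,\lambda_2,\sigma)\,d\mu(\lambda_1)\,d\mu(\lambda_2)
\]
on $(0,\infty)^2$. We have $|\Gamma(i\lambda)|^{-2}=\lambda\sinh(\pi\lambda)/\pi$ and $4\pi\kappa_nc_n\Gamma(\rho)^2=\Gamma(2\rho)$. Hence \eqref{eq:triple} becomes
\begin{equation}\label{eq:Pi}
d\Pi_\sigma=\frac{c_n}{\pi^2}\,\lambda_1\lambda_2\sinh(\pi\lambda_1)\sinh(\pi\lambda_2)\,w_\sigma(a)\,p_\sigma(b)\,d\lambda_1d\lambda_2 .
\end{equation}
The normalization can be checked as follows. Formula \eqref{eq:prod} at $r=0$ and the symmetry of $T$ show that the marginals of $\Pi_\sigma$ equal $\mu$. At high frequency this agrees with Stirling's formula, $w_\sigma(a)\sim4\pi^2(a/2)^{n-3}e^{-\pi a}$.

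\subsection{Kontorovich--Lebedev transform}
Let $n\ge2$, and realize $\Hy^n$ as the half-space $\{(x,y):x\in\R^{n-1},\,y>0\}$, with $dz=y^{-n}dx\,dy$. For $s>0$, the Macdonald function is
\begin{equation}\label{eq:K}
K_{i\lambda}(s)=\frac12\int_\R e^{-s\cosh\theta+i\lambda\theta}\,d\theta .
\end{equation}
It is even in $\lambda$. For $\gamma\in C_c^\infty((0,\infty)\times(\R^{n-1}\setminus\{0\}))$, put
\[
\mathcal K\gamma(x,y)=2y^\rho\iint\gamma(\lambda,\xi)\,K_{i\lambda}(|\xi|y)\,e^{ix\cdot\xi}\,d\lambda\,d\xi .
\]
Then
\begin{equation}\label{eq:KL}
\|\mathcal K\gamma\|_{L^2(\Hy^n)}^2=(2\pi)^{n+1}\iint\frac{|\gamma(\lambda,\xi)|^2}{2\sinh(\pi\lambda)}\,d\lambda\,d\xi .
\end{equation}
Moreover, $\mathcal K$ extends to a unitary map from this weighted $L^2$ space onto $L^2(\Hy^n)$, and it carries multiplication by $\lambda$ to $D$. See, for instance, \cite[Chapter 1]{IK14}.

\section{Interaction of two waves on hyperbolic spaces}\label{sec:inter}
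Let $\phi(\lambda)$ be a dispersion relation. Two waves of frequencies $\lambda_1$ and $\lambda_2$ produce the time frequency $\tau=\phi(\lambda_1)+\phi(\lambda_2)$. The image of $\Pi_\sigma$ under this map takes the place of Foschi's convolution of measures. In this section we bound its density by the Euclidean value, uniformly in $\tau$ and $\sigma$.

In dimension two, $\Pi_\sigma$ charges the whole quadrant, while its flat analogue lives on $\{|b|<\sigma<a\}$. So there is no pointwise comparison between them. Instead, we divide $\Pi_\sigma$ by a weight smaller than $1$, chosen so that the density becomes the imaginary part of a holomorphic function. We then shift the contour. The Euclidean constant appears as the contribution at infinity, and the remaining terms are negative.

\begin{proposition}\label{prop:two}
Let $n=2$ and $k(\lambda_1,\lambda_2)=\tanh(\pi\max\{\lambda_1,\lambda_2\})$. For every $\sigma>0$ and every Borel function $h\ge0$ on $\R$,
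\[
\iint h(\lambda_1^2+\lambda_2^2)\,\frac{d\Pi_\sigma}{k}\le\frac1{8\pi}\int_\R h(\tau)\,d\tau .
\]
\end{proposition}

\begin{proof}
Fix $\sigma$ and define
\begin{equation}\label{eq:G}
G(\zeta)=\frac12\prod_{\pm}\frac{\Gamma\big(\frac14-\frac i2(\zeta\pm\sigma)\big)}{\Gamma\big(\frac34-\frac i2(\zeta\pm\sigma)\big)} .
\end{equation}
The reflection formula gives
\[
\frac1{\Gamma(\frac34-ix)}=\frac1\pi\,\Gamma\Big(\frac14+ix\Big)\sin\Big(\frac\pi4+i\pi x\Big).
\]
We also have
\[
\prod_\pm\sin\Big(\frac\pi4+\frac{i\pi}2(s\pm\sigma)\Big)=\frac12\big(\cosh(\pi\sigma)+i\sinh(\pi s)\big).
\]
It follows that
\begin{equation}\label{eq:Greal}
G(s)=\frac{w_\sigma(s)}{4\pi^2}\big(\cosh(\pi\sigma)+i\sinh(\pi s)\big)\qquad\forall\,s\in\R,
\end{equation}
and consequently
\begin{equation}\label{eq:ImGG}
\im\big(G(a)G(-b)\big)=\frac{\cosh(\pi\sigma)}{16\pi^4}\,w_\sigma(a)\,w_\sigma(b)\big(\sinh(\pi a)-\sinh(\pi b)\big).
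\end{equation}

In the present dimension, $c_2=1/(2\pi)$ and $p_\sigma=\cosh(\pi\sigma)\,w_\sigma/(4\pi^3)$. On the region $\lambda_1>\lambda_2$ we have
\[
\frac{\sinh(\pi\lambda_1)\sinh(\pi\lambda_2)}{k}=\cosh(\pi\lambda_1)\sinh(\pi\lambda_2)=\frac{\sinh(\pi a)-\sinh(\pi b)}2 .
\]
Comparing \eqref{eq:Pi} with \eqref{eq:ImGG}, we find on this region
\[
\frac{d\Pi_\sigma}k=\frac{\lambda_1\lambda_2}{\pi^2}\im\big(G(a)G(-b)\big)\,d\lambda_1d\lambda_2
=\frac{a^2-b^2}{8\pi^2}\im\big(G(a)G(-b)\big)\,da\,db .
\]
Write $a=R\cos\theta$ and $b=R\sin\theta$, with $0<\theta<\pi/4$. Then $\tau=\lambda_1^2+\lambda_2^2=R^2/2$ and $da\,db=d\tau\,d\theta$. Let
\begin{equation}\label{eq:Psi}
\Psi_R(\theta)=R^2\cos(2\theta)\,G(R\cos\theta)\,G(-R\sin\theta).
\end{equation}
The region $\lambda_1<\lambda_2$ gives the same contribution, by symmetry. By \eqref{eq:ImGG}, the function $\im\Psi_R$ is invariant under $\theta\mapsto\pi/2-\theta$. Therefore
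\[
\iint h(\lambda_1^2+\lambda_2^2)\,\frac{d\Pi_\sigma}{k}
=\frac1{8\pi^2}\int_0^\infty h(\tau)\int_0^{\pi/2}\im\Psi_{\sqrt{2\tau}}(\theta)\,d\theta\,d\tau .
\]
The inner integral is less than $\pi$ by the next lemma, and the proposition follows.
\end{proof}

\begin{lemma}\label{lem:contour}
For all $R,\sigma>0$, the function \eqref{eq:Psi} satisfies
\begin{equation}\label{eq:identity}
\int_0^{\pi/2}\im\Psi_R(\theta)\,d\theta
=\pi-2R^2\int_0^\infty\cosh(2s)\,G(iR\sinh s)\,\re G(R\cosh s)\,ds .
\end{equation}
The integrand on the right is positive.
\end{lemma}

\begin{proof}
The function $G$ is holomorphic in $\im\zeta>-1/2$. By Stirling's formula, $\Gamma(x+\frac14)/\Gamma(x+\frac34)\sim x^{-1/2}$ as $|x|\to\infty$, uniformly in $\re x\ge0$. Hence
\begin{equation}\label{eq:Ginf}
G(\zeta)=\frac i\zeta\,(1+o(1))\qquad\text{as }|\zeta|\to\infty,\ \text{uniformly in }\im\zeta\ge0 .
\end{equation}
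For $x\ge0$ we have
\[
G(ix)=\frac12\,\bigg|\frac{\Gamma(\frac14+\frac x2+\frac{i\sigma}2)}{\Gamma(\frac34+\frac x2+\frac{i\sigma}2)}\bigg|^2>0 .
\]
By \eqref{eq:Greal}, $G(x)+G(-x)=2\re G(x)>0$ for real $x$. This proves the positivity statement.

Let $\theta=\alpha-is$, with $0\le\alpha\le\pi/2$ and $s\ge0$. Then
\[
\im(\cos\theta)=\sin\alpha\,\sinh s\ge0
\qquad\text{and}\qquad
\im(-\sin\theta)=\cos\alpha\,\sinh s\ge0 .
\]
Thus $\Psi_R$ is holomorphic near this closed half-strip. By Cauchy's theorem, for every $S>0$,
\begin{equation}\label{eq:Cauchy}
\int_0^{\pi/2}\Psi_R(\theta)\,d\theta
=\int_0^{\pi/2}\Psi_R(\alpha-iS)\,d\alpha-i\int_0^S\Big(\Psi_R(-is)-\Psi_R\big(\tfrac\pi2-is\big)\Big)ds .
\end{equation}
On the lower side of the rectangle, $|\cos\theta|$ and $|\sin\theta|$ are at least $\sinh S$. By \eqref{eq:Ginf},
\[
\Psi_R(\alpha-iS)=2\cot(2\alpha-2iS)\,(1+o(1))\longrightarrow2i
\]
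uniformly in $\alpha$ as $S\to\infty$. So the first term on the right of \eqref{eq:Cauchy} tends to $i\pi$. On the vertical sides,
\begin{align*}
\Psi_R(-is)&=R^2\cosh(2s)\,G(iR\sinh s)\,G(R\cosh s),\\
\Psi_R\big(\tfrac\pi2-is\big)&=-R^2\cosh(2s)\,G(iR\sinh s)\,G(-R\cosh s).
\end{align*}
The difference of these two expressions is $2R^2\cosh(2s)\,G(iR\sinh s)\re G(R\cosh s)$. Taking imaginary parts in \eqref{eq:Cauchy} and letting $S\to\infty$ gives \eqref{eq:identity}.
\end{proof}

\begin{remark}
For fixed $\sigma$, we have $\re G(x)=O(e^{-\pi x})$ as $x\to+\infty$. Also $k\ge\tanh(\pi R/2)$. The density of the image of $\Pi_\sigma$ therefore differs from $1/(8\pi)$ by an amount that is exponentially small in $\sqrt\tau$. An expansion in powers of $1/\tau$ cannot detect the sign of the difference.
\end{remark}

In dimension three the Gamma factors are elementary, and a direct estimate suffices.

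\begin{proposition}\label{prop:three}
Let $n=3$, $m\ge0$, $\omega_j=(\lambda_j^2+m^2)^{1/2}$, and $k=\omega_1\omega_2\tanh^2(\pi a/2)$. For every $\sigma>0$ and every Borel function $h\ge0$ on $\R$,
\[
\iint h(\omega_1+\omega_2)\,\frac{d\Pi_\sigma}k\le\frac1{4\pi^2}\int_\R h(\tau)\,d\tau .
\]
\end{proposition}

\begin{proof}
Here $w_\sigma(s)=2\pi^2/(\cosh(\pi s)+\cosh(\pi\sigma))$, so that
\[
\frac{\sinh(\pi\lambda_1)\sinh(\pi\lambda_2)\,w_\sigma(a)}{\pi^2}
=\frac{\cosh(\pi a)-\cosh(\pi b)}{\cosh(\pi a)+\cosh(\pi\sigma)}\le\tanh^2\frac{\pi a}2 .
\]
Put $v_j=\lambda_j/\omega_j\in(0,1]$ and $\tau=\omega_1+\omega_2$. The map $(\lambda_1,\lambda_2)\mapsto(\tau,b)$ is injective, and its Jacobian has absolute value $v_1+v_2$. By \eqref{eq:Pi},
\[
\frac{d\Pi_\sigma}k\le\frac1{2\pi^2}\,\frac{v_1v_2}{v_1+v_2}\,p_\sigma(b)\,db\,d\tau\le\frac1{4\pi^2}\,p_\sigma(b)\,db\,d\tau .
\]
Since $p_\sigma$ is a probability density, the claim follows.
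\end{proof}

\section{Bilinear estimate and sharp Strichartz inequalities}\label{sec:str}
We first turn the bounds of Section \ref{sec:inter} into bilinear estimates. The next proposition is a hyperbolic version of the Cauchy--Schwarz argument of \cite{Fos07}. We carry it out by duality, so that the boundary variables are integrated out and only the kernel $T$ remains.

\begin{proposition}\label{prop:CS}
Let $n\in\{2,3\}$. Let $\phi:(0,\infty)\to\R$ and $k:(0,\infty)^2\to(0,\infty)$ be continuous. Suppose that
\begin{equation}\label{eq:hyp}
\iint h\big(\phi(\lambda_1)+\phi(\lambda_2)\big)\,\frac{d\Pi_\sigma}k\le M\int_\R h(\tau)\,d\tau
\end{equation}
for all $\sigma>0$ and all Borel functions $h\ge0$. Then, for all $f,g\in L^2(\Hy^n)$,
\[
\big\|e^{it\phi(D)}f\;e^{it\phi(D)}g\big\|_{L^2(\R\times\Hy^n)}^2\le2\pi M\iint k\,d\nu_f\,d\nu_g .
\]
\end{proposition}

\begin{proof}
Write $u=e^{it\phi(D)}f$ and $v=e^{it\phi(D)}g$. By spectral truncation and Fatou's lemma, we may assume that $\nu_f$ and $\nu_g$ have compact support in $(0,\infty)$. Let $F\in C_c^\infty(\R\times\Hy^n)$, and set
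\[
F_\tau(z)=\int_\R e^{it\tau}F(t,z)\,dt,
\qquad
I=\int_{\Hy^n}F_{\phi(\lambda_1)+\phi(\lambda_2)}\,e_{\lambda_1,\beta_1}\,e_{\lambda_2,\beta_2}\,dz .
\]
The inversion formula and Fubini's theorem give
\[
\iint uvF\,dt\,dz=\int\widehat f(\lambda_1,\beta_1)\,\widehat g(\lambda_2,\beta_2)\,I\,d\beta_1\,d\beta_2\,d\mu(\lambda_1)\,d\mu(\lambda_2).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\Big|\iint uvF\,dt\,dz\Big|^2\le\Big(\iint k\,d\nu_f\,d\nu_g\Big)\int\frac{|I|^2}k\,d\beta_1\,d\beta_2\,d\mu(\lambda_1)\,d\mu(\lambda_2).
\end{equation}
Define
\[
h_\sigma(\tau)=\iint F_\tau(z)\overline{F_\tau(z')}\,\varphi_\sigma(d(z,z'))\,dz\,dz'=\int|\widehat{F_\tau}(\sigma,\beta)|^2\,d\beta\ge0 .
\]
With $\tau=\phi(\lambda_1)+\phi(\lambda_2)$, formulas \eqref{eq:add} and \eqref{eq:prod} yield
\begin{align*}
\iint|I|^2\,d\beta_1\,d\beta_2
&=\iint F_\tau(z)\overline{F_\tau(z')}\,(\varphi_{\lambda_1}\varphi_{\lambda_2})(d(z,z'))\,dz\,dz'\\
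&=\int_0^\infty T(\lambda_1,\lambda_2,\sigma)\,h_\sigma(\tau)\,d\mu(\sigma).
\end{align*}
We now use Tonelli's theorem, then \eqref{eq:hyp}, and then the Plancherel theorems in $z$ and $t$. They show that the last integral in \eqref{eq:CS} is at most
\[
M\int_0^\infty\!\!\int_\R h_\sigma(\tau)\,d\tau\,d\mu(\sigma)=M\int_\R\|F_\tau\|_{L^2}^2\,d\tau=2\pi M\,\|F\|_{L^2}^2 .
\]
The proposition follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
We have $e^{it\Delta}=e^{-it/4}e^{-itD^2}$ on $\Hy^2$. After reversing time, Propositions \ref{prop:two} and \ref{prop:CS} give \eqref{eq:bil}. Since $\tanh<1$, we obtain \eqref{eq:sharpS}, with strict inequality for $f\ne0$.

To prove optimality, let $f_\varepsilon=\int e^{-\varepsilon^2\lambda^2}\varphi_\lambda\,d\mu(\lambda)$ and $u_\varepsilon=e^{-itD^2}f_\varepsilon$. Then $\varepsilon^2\|f_\varepsilon\|_{L^2}^2\le1/(8\pi)$. By \eqref{eq:flat} and dominated convergence,
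\[
\varepsilon^2u_\varepsilon(\varepsilon^2t,\varepsilon r)\longrightarrow
\frac1{2\pi}\int_0^\infty e^{-(1+it)\lambda^2}J_0(\lambda r)\,\lambda\,d\lambda
=\frac{e^{-r^2/(4(1+it))}}{4\pi(1+it)} .
\]
The fourth power of the $L^4(\R^{1+2})$ norm of this Gaussian is $1/(256\pi^2)$. Using $\sinh r\ge r$ and Fatou's lemma, we get
\[
\liminf_{\varepsilon\to0}\frac{\|u_\varepsilon\|_{L^4}^4}{\|f_\varepsilon\|_{L^2}^4}\ge\frac{64\pi^2}{256\pi^2}=\frac14 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KG}]
Propositions \ref{prop:three} and \ref{prop:CS} give \eqref{eq:KG}. The inequality is strict for $f\neq0$, because $k<\omega_1\omega_2$.

To prove optimality, let $f_\varepsilon=\int\lambda^{-1}e^{-\varepsilon\lambda}\varphi_\lambda\,d\mu(\lambda)$ and $u_\varepsilon=e^{itD_m}f_\varepsilon$. As $\varepsilon\to0$,
\[
\varepsilon^2\|D_m^{1/2}f_\varepsilon\|_{L^2}^2\longrightarrow\frac1{8\pi^2}
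\qquad\text{and}\qquad
\varepsilon^2u_\varepsilon(\varepsilon t,\varepsilon r)\longrightarrow\frac1{2\pi^2\,(r^2+(1-it)^2)} .
\]
By Fatou's lemma, $\liminf\varepsilon^4\|u_\varepsilon\|_{L^4}^4$ is at least
\[
\frac1{16\pi^8}\int_\R\int_0^\infty\frac{4\pi r^2\,dr\,dt}{(1+(t+r)^2)^2\,(1+(t-r)^2)^2}=\frac1{128\pi^5}=\frac1{2\pi}\Big(\frac1{8\pi^2}\Big)^2 .\qedhere
\]
\end{proof}

We next show that extremizers exist below the endpoint. The argument is the usual one based on the Brezis--Lieb lemma \cite{BL83}, as in \cite{FVV11}. We need the following restriction estimate for the density $E'(\lambda)$ of the spectral resolution of $D$, see \cite{CH18}:
\begin{equation}\label{eq:CH}
\|E'(\lambda)\|_{L^{s'}\to L^s}\lesssim\lambda^{(n-1)(\frac12-\frac1s)}
\qquad\text{for }\lambda\ge1,\ 2<s\le q_n .
\end{equation}

\begin{proposition}\label{prop:exist}
Let $n\ge2$ and $2<q<2+4/n$. Then the best constant $S$ in \eqref{eq:Str} is attained.
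\end{proposition}

\begin{proof}
Suppose first that $\nu_f$ is supported in $[N,2N]$, with $N\ge1$. Let $2<s\le q_n$ and $\delta=1/2-1/s$. By \eqref{eq:CH} and the $TT^*$ identity,
\[
\|E'(\lambda)f\|_{L^s}^2\,d\lambda\lesssim N^{(n-1)\delta}\,d\nu_f(\lambda).
\]
We write $e^{-itD^2}f=\int e^{-it\tau}(2\lambda)^{-1}E'(\lambda)f\,d\tau$, with $\tau=\lambda^2$. The inequalities of Hausdorff--Young, Minkowski and H\"older give
\[
\|e^{it\Delta}f\|_{L^s}\lesssim N^{2\delta}\Big(\int\lambda^{-1}\|E'(\lambda)f\|_{L^s}^2\,d\lambda\Big)^{1/2}\lesssim N^{\frac{n+3}2\delta-\frac12}\,\|f\|_{L^2}.
\]
Choose $s\in(2,q)$ so that the exponent is negative. Interpolate with the endpoint of \eqref{eq:Str} and sum over dyadic intervals. With $P_N=\mathbf 1_{(0,N]}(D)$, we obtain $c>0$ such that
\begin{equation}\label{eq:high}
\|e^{it\Delta}(1-P_N)f\|_{L^q}\lesssim N^{-c}\,\|f\|_{L^2}\qquad\forall\,f\in L^2(\Hy^n).
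\end{equation}

Let $(f_j)$ be a normalized extremizing sequence, and let $u_j=e^{it\Delta}f_j$. By \eqref{eq:high}, there is $N$ such that $\|P_Nu_j\|_{L^q}\ge S/2$ for large $j$. Since $P_Nu_j$ is bounded in $L^s$, it is bounded below in $L^\infty$. After time translations and isometries, we may assume that $|P_Nf_j(o)|$ is bounded below at a fixed point $o$. The functional $f\mapsto P_Nf(o)$ is continuous on $L^2$. Hence a subsequence of $(f_j)$ converges weakly to some $f\ne0$.

Let $u=e^{it\Delta}f$. For each $N$, the functions $P_Nu_j$ converge to $P_Nu$ pointwise and boundedly. By \eqref{eq:high}, $u_j\to u$ in $L^q_{\rm loc}$, and so almost everywhere along a subsequence. With $\eta=\|f\|_{L^2}^2\in(0,1]$, the Brezis--Lieb lemma gives
\[
S^q=\|u\|_{L^q}^q+\lim_j\|u_j-u\|_{L^q}^q\le S^q\big(\eta^{q/2}+(1-\eta)^{q/2}\big).
\]
Since $q>2$, this forces $\eta=1$. Thus $f_j\to f$ strongly, and $f$ is an extremizer.
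\end{proof}

It remains to treat the shifted wave equation. Its conformal equivalence with the flat wave equation was used to prove Strichartz estimates in \cite{Tat01}. We identify $\R\times\Hy^n$ with the wedge $\mathcal W=\{X>|T|\}$ in the Minkowski space with coordinates $(T,X,x)\in\R\times\R\times\R^{n-1}$. Here $T$ denotes the Minkowski time. To a function $\psi$ on this space we associate
\[
\mathcal R\psi(t,x,y)=y^\rho\,\psi(y\sinh t,\,y\cosh t,\,x).
\]
Since $\rho q_n=n+1$ and $dT\,dX=y\,dt\,dy$,
\begin{equation}\label{eq:conf}
\|\mathcal R\psi\|_{L^{q_n}(\R\times\Hy^n)}=\|\psi\|_{L^{q_n}(\mathcal W)} .
\end{equation}
We will show that a hyperbolic wave extends beyond the wedge to a Minkowski wave of smaller norm. The computation of modes behind this fact is the one from the Unruh effect \cite{Unr76}.

For $A_\pm\in L^2(\R\times\R^{n-1})$, consider the Minkowski wave $\psi=\psi_++\psi_-$ given by
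\begin{equation}\label{eq:psi}
\psi_\pm=\iint A_\pm(\theta,\xi)\,e^{\pm i|\xi|(T\cosh\theta-X\sinh\theta)+ix\cdot\xi}\,d\theta\,d\xi .
\end{equation}
The change of variable $\theta\mapsto\mp|\xi|\sinh\theta$ shows that $\|\psi_\pm(0)\|_{\dot H^{1/2}}^2=(2\pi)^n\|A_\pm\|_{L^2}^2$. It also shows that every wave with data in $\dot H^{1/2}\times\dot H^{-1/2}$ has this form. Write
\[
A_\pm(\theta,\xi)=\int_\R B_\pm(\omega,\xi)\,e^{i\omega\theta}\,d\omega,
\qquad
\mathcal N(\psi)^2=(2\pi)^{n+1}\big(\|B_+\|_{L^2}^2+\|B_-\|_{L^2}^2\big).
\]
By the parallelogram law, the two optimal Euclidean inequalities read
\begin{equation}\label{eq:Euc}
\|\psi\|_{L^{q_n}}\le\sqrt2\,W_n\,\mathcal N(\psi),
\qquad\text{and}\qquad
\|\psi\|_{L^{q_n}}\le W_n^+\,\mathcal N(\psi)\ \text{ if }B_-=0 .
\end{equation}
Let $\mathcal D$ be the space of smooth functions of $(\omega,\xi)$ with compact support in $\{\omega\ne0,\ \xi\ne0\}$.

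\begin{lemma}\label{lem:wedge}
Let $B_\pm\in\mathcal D$ and $\gamma=e^{\pi\omega/2}B_++e^{-\pi\omega/2}B_-$. Set $\gamma_\pm(\lambda,\xi)=\gamma(\pm\lambda,\xi)$ for $\lambda>0$, and $f_\pm=\mathcal K\gamma_\pm$. Then
\[
\mathcal R\psi=e^{itD}f_++e^{-itD}f_- .
\]
\end{lemma}

\begin{proof}
In the wedge, $T\cosh\theta-X\sinh\theta=y\sinh(t-\theta)$. The functions $A_\pm$ are entire in $\theta$ and rapidly decreasing in horizontal strips. Moreover, $|e^{\pm i|\xi|y\sinh(t-\theta)}|\le1$ when $0\le\mp\im\theta\le\pi/2$. We may therefore move the $\theta$-integral in \eqref{eq:psi} to the line $\im\theta=\mp\pi/2$. By \eqref{eq:K}, it becomes
\[
\int_\R A_\pm\big(\theta\mp\tfrac{i\pi}2,\xi\big)\,e^{-|\xi|y\cosh(t-\theta)}\,d\theta
=2\int_\R e^{\pm\pi\omega/2}B_\pm(\omega,\xi)\,K_{i\omega}(|\xi|y)\,e^{i\omega t}\,d\omega .
\]
Add the two terms, and split the integral according to the sign of $\omega$.
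\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Write $u=e^{itD}f_++e^{-itD}f_-$, where $f=f_++f_-$ and $g=iD(f_+-f_-)$. By density and Fatou's lemma, it suffices to prove the two inequalities when $f_\pm=\mathcal K\gamma_\pm$ with $\gamma\in\mathcal D$. The parallelogram law gives
\begin{equation}\label{eq:par}
\lambda\,d\nu_f+\lambda^{-1}d\nu_g=2\lambda\,(d\nu_{f_+}+d\nu_{f_-}).
\end{equation}
We now relate these measures to $\gamma$. The orthogonality relation of the Macdonald functions is
\[
\int_0^\infty K_{i\lambda}(s)\,K_{i\lambda'}(s)\,\frac{ds}s=\frac{\pi^2}{2\lambda\sinh(\pi\lambda)}\,\delta(\lambda-\lambda').
\]
Its factor $\lambda^{-1}$ was omitted from the weight in \eqref{eq:KL}, which should read $(2\lambda\sinh(\pi\lambda))^{-1}$. The right-hand side printed there is $\|D^{1/2}\mathcal K\gamma\|_{L^2}^2$, the quantity needed here. Thus, for every bounded Borel function $\chi$,
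\begin{equation}\label{eq:norm}
\int\chi(\lambda)\,\lambda\,(d\nu_{f_+}+d\nu_{f_-})=(2\pi)^{n+1}\iint\chi(|\omega|)\,\frac{|\gamma(\omega,\xi)|^2}{2\sinh(\pi|\omega|)}\,d\omega\,d\xi .
\end{equation}

For \eqref{eq:W1} we have $f_-=0$, so $\gamma$ is supported in $\omega>0$. Choose $B_+=e^{-\pi\omega/2}\gamma$ and $B_-=0$. Then
\[
|B_+|^2=(1-e^{-2\pi\omega})\,\frac{|\gamma|^2}{2\sinh(\pi\omega)} .
\]
For \eqref{eq:W2}, choose $B_\pm=e^{\pm\pi\omega/2}\gamma/(2\cosh(\pi\omega))$. Then
\[
|B_+|^2+|B_-|^2=\tanh(\pi|\omega|)\,\frac{|\gamma|^2}{2\sinh(\pi|\omega|)} .
\]
In both cases, $u=\mathcal R\psi$ by Lemma \ref{lem:wedge}. The inequalities follow from \eqref{eq:conf}, \eqref{eq:Euc}, \eqref{eq:par} and \eqref{eq:norm}. The strictness statement follows because both factors are smaller than $1$.

It remains to prove optimality with the factors replaced by $1$. Let $\psi\neq0$ be given by \eqref{eq:psi}, with $A_\pm$ smooth and compactly supported in $\{\xi\ne0\}$. Such waves are dense. The translate $\psi^L(T,X,x)=\psi(T,X-L,x)$ satisfies $\mathcal N(\psi^L)=\mathcal N(\psi)$, and
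\[
\|\psi^L\|_{L^{q_n}(\mathcal W)}\longrightarrow\|\psi\|_{L^{q_n}(\R^{1+n})}\qquad\text{as }L\to+\infty .
\]
Its coefficients are
\[
B_\pm^L(\omega,\xi)=\frac1{2\pi}\int_\R A_\pm(\theta,\xi)\,e^{i(\pm L|\xi|\sinh\theta-\omega\theta)}\,d\theta .
\]
Fix $\Lambda>0$. If $\pm\omega\le\Lambda$ and $L$ is large, the derivative of the phase has modulus $\gtrsim L+|\omega|$ on the support of $A_\pm$. Its second derivative there is $O(L)$. One integration by parts gives $|B_\pm^L|\lesssim(L+|\omega|)^{-1}$. The $L^2$ norm of $B^L_\pm$ on $\{\pm\omega\le\Lambda\}$ therefore tends to zero.

Hence there are $\widetilde B_\pm^L\in\mathcal D$, supported in $\{\pm\omega>\Lambda\}$, such that $\|\widetilde B_\pm^L-B_\pm^L\|_{L^2}\to0$. If $A_-=0$, we take $\widetilde B_-^L=0$. Let $\widetilde\psi^L$ be the corresponding wave, and write
\[
u^L=\mathcal R\widetilde\psi^L=e^{itD}f_+^L+e^{-itD}f_-^L .
\]
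By \eqref{eq:Euc} and \eqref{eq:conf}, $\|u^L\|_{L^{q_n}}\to\|\psi\|_{L^{q_n}}$. The function $\gamma$ of Lemma \ref{lem:wedge} equals $e^{\pi|\omega|/2}\widetilde B_\pm^L$ on $\{\pm\omega>0\}$. So \eqref{eq:norm} gives
\[
\limsup_{L\to\infty}\big(\|D^{1/2}f_+^L\|_{L^2}^2+\|D^{1/2}f_-^L\|_{L^2}^2\big)\le\frac{\mathcal N(\psi)^2}{1-e^{-2\pi\Lambda}} ,
\]
and $f_-^L=0$ if $A_-=0$. Let $\Lambda\to\infty$, and then take the supremum over $\psi$. In view of \eqref{eq:par}, the best constants on $\Hy^n$ are at least $W_n^+$ and $W_n$, respectively.
\end{proof}

\end{document}
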